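\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title[An averaged maximum principle]{Harmonic maps near non-collapsing maps: an averaged maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To\v{s}i\'c proved that a weakly non-collapsing Lipschitz map $f$ between pinched Hadamard manifolds lies at a bounded distance from a harmonic map. We give a short proof. For a solution $h$ of the Dirichlet problem, we average $\dist(h(x),f(y))^2$ over $y$ in a fixed sphere, using harmonic measure seen from $x$, and apply the maximum principle in $x$. In normal coordinates the computation amounts to completing a square. This bounds $\dist(h,f)$ without smoothing $f$, without estimating the derivative of $h$, and without separate interior and boundary estimates. The same inequality gives To\v{s}i\'c's theorem on projections to large convex sets.
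\end{abstract}
\maketitle

\section{Introduction}
Schoen conjectured that every quasi-isometry of the hyperbolic plane is a bounded distance away from a harmonic map. Markovi\'c proved this in \cite{M2}. The corresponding statement holds for higher-dimensional hyperbolic spaces by work of Markovi\'c \cite{M3} and Lemm--Markovi\'c \cite{LM}. Benoist--Hulin established it for rank one symmetric spaces \cite{BH1} and then for pinched Hadamard manifolds \cite{BH2}. These are the complete simply connected manifolds, of dimension at least two, whose sectional curvatures lie in an interval $[-b^2,-a^2]$ with $a>0$.

To\v{s}i\'c \cite{T2} replaced the quasi-isometry assumption by the following condition, which all Lipschitz quasi-isometries satisfy. Here $\sigma_{x,R}$ is the harmonic measure of the sphere $\partial B_R(x)$ relative to its center.

\begin{definition}\label{dfn:nc}
A Lipschitz map $f:X\to Y$ of Hadamard manifolds is \emph{non-collapsing} if it has the two properties below.
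\begin{enumerate}
\item For some $c,R_0>0$, all $x\in X$ and all $R>R_0$,
\[\int_{\partial B_R(x)}\dist(f(x),f(y))\,d\sigma_{x,R}(y)\geq cR.\]
\item Given $\varepsilon>0$, one can find $\theta,R_1>0$ so that for all $x\in X$, $R>R_1$ and $\xi\in\partial_\infty Y$,
\[\sigma_{x,R}\{y:\dist(f(x),f(y))>0,\ \measuredangle_{f(x)}(\xi,f(y))<\theta\}<\varepsilon.\]
\end{enumerate}
\end{definition}

Our purpose is to give a simple proof of his main result.

\begin{theorem}[{\cite[Theorem 1]{T2}}]\label{thm:main}
Every non-collapsing Lipschitz map between pinched Hadamard manifolds is at a bounded distance from a harmonic map.
\end{theorem}

As in \cite{BH2,T2}, we solve the Dirichlet problem on large balls. The difficulty is to bound $D=\max\dist(h,f)$ for the solutions $h$, independently of the ball. In \cite{T2} this takes three steps. One smooths $f$ and checks that a form of non-collapsing survives. One then applies a boundary estimate from \cite{BH2}. Finally one proves an interior estimate, by controlling the angular oscillation of $h$ near a point where $D$ is attained.

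The simplest earlier approach known to us is that of Riestenberg--Smillie \cite{RS}, also used by Martin--Yao \cite{MY}. It allows far more general domains and targets than we consider. Riestenberg--Smillie observed that all one needs from $f$ is \emph{stability}: averaging should increase each function $\dist(p,f(\cdot))$ by a definite amount. We take this idea from them (see Lemma \ref{lm:stable}). Their interior comparison applies the Ptolemy inequality to the four points $h(x),h(y),f(x),f(y)$. It requires a gradient bound for $h$ of order $\sqrt D$, which rests on the Bochner inequality, a lower bound for Green's function and a mean value inequality.

Both approaches thus have to compare the values of $h$ at different points. We avoid this by working with a function that involves only one value of $h$ at a time.

The method also applies to the second existence theorem of \cite{T2}.

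\begin{definition}\label{dfn:admissible}
A nonempty closed convex set $C\subseteq X$ is \emph{admissible} if, for some $\theta,R_0>0$, every sphere $\partial B_R(q)$ with $q\in C$ and $R>R_0$ has a cap $\partial B_R(q)\cap\Cone(q\xi,\theta)$ contained in $C$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2]{T2}}]\label{thm:convex}
In a pinched Hadamard manifold $X$, the nearest-point projection to an admissible convex set is at a bounded distance from a harmonic map $X\to X$.
\end{theorem}

Examples of admissible sets are given in \cite[Theorem 3]{T2}. That result does not involve harmonic maps, and we do not revisit it.

\subsection{More precise results}
We prove Theorem \ref{thm:main} in its stronger form \cite[Theorem 4]{T2}, and we need only half of the curvature bounds.

\begin{definition}\label{dfn:weak}
A Lipschitz map is \emph{weakly non-collapsing} if it satisfies Definition \ref{dfn:nc} with the condition $\dist(f(x),f(y))>0$ in (2) replaced by $\dist(f(x),f(y))>\omega(R)$. Here $\omega\geq0$ is a fixed function with $\omega(R)/R\to0$ as $R\to\infty$.
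\end{definition}

\begin{theorem}\label{thm:weak}
Let $X,Y$ be Hadamard manifolds. Suppose that $X$ has curvature at least $-b^2$ and $Y$ has curvature at most $-a^2<0$. Then every weakly non-collapsing Lipschitz map $f:X\to Y$ is at a bounded distance from a harmonic map.
\end{theorem}

Theorem \ref{thm:main} follows by taking $\omega=0$. The new ingredient is the next inequality, which holds for all Lipschitz maps. We write $\sigma^B_x$ for the harmonic measure on the boundary of a ball $B$ relative to $x\in B$.

\begin{theorem}[Averaged maximum principle]\label{thm:amp}
Let $X$ be an $n$-dimensional Hadamard manifold of curvature at least $-b^2$, let $Y$ be any Hadamard manifold, and let $f:X\to Y$ be $L$-Lipschitz, with $L\geq1$. Let $\Omega\subset X$ be bounded and open, and let $h:\overline\Omega\to Y$ be continuous and harmonic in $\Omega$. Suppose that $\dist(h,f)\leq D$ on $\overline\Omega$ and $\dist(h,f)\leq1$ on $\partial\Omega$. Then for every ball $B\subset X$ of radius $R$ and every $x\in B\cap\Omega$,
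\[\int_{\partial B}\dist(h(x),f(y))^2\,d\sigma^B_x(y)\leq D^2+KL^2,\]
where $K\geq1$ depends only on $n,b,R$.
\end{theorem}

The triangle inequality would give an error term linear in $D$, whereas here the error does not depend on $D$. Note also that $B$ need not be contained in $\Omega$. This is why no boundary estimate is needed.

\subsection{Organization and a brief outline}
In \S\ref{sec:prelim} we recall classical facts, including the usual limiting argument. In \S\ref{sec:amp} we prove Theorem \ref{thm:amp}.

In \S\ref{sec:weak} we deduce Theorem \ref{thm:weak}. We center $B$ at a point $x$ where $\dist(h,f)$ attains its maximum $D$. For a suitable fixed $R$, the law of cosines shows that the integral in Theorem \ref{thm:amp} is at least $(D+1)^2$, and this bounds $D$.

In \S\ref{sec:convex}, which is not needed for Theorems \ref{thm:main} and \ref{thm:weak}, we prove Theorem \ref{thm:convex}. No result of \cite{RS,T1,T2} is used in any of the proofs.

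\subsection*{Notation}
\begin{itemize}
\item[--] $n=\dim X$, and $B_R(x)$ is the open ball of radius $R$ about $x$.
\item[--] $\measuredangle_q(p,z)$ is the angle at $q$ between the geodesics to $p$ and $z$, either of which may lie in the visual boundary. We put $\Cone(q\xi,\theta)=\{y\neq q:\measuredangle_q(\xi,y)<\theta\}$.
\item[--] If $g$ is a continuous map from $\partial B$ to a Euclidean space, then $Pg(x)=\int g\,d\sigma_x^B$ is its harmonic extension. It is continuous on $\overline B$, with the convention that $\sigma_x^B$ is the point mass at $x$ when $x\in\partial B$.
\item[--] $|\nabla u|$ is the Hilbert--Schmidt norm of the derivative of $u$.
\end{itemize}

\section{Preliminaries on comparison geometry and harmonic maps}\label{sec:prelim}
We use three textbook comparison results for Hadamard manifolds \cite{BrH,P}.

First, the map $\log_p=\exp_p^{-1}$ is $1$-Lipschitz, and $|\log_pz|=\dist(p,z)$.

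Second, if the curvature is at least $-b^2$, then $s=\dist(q,\cdot)$ satisfies
\begin{equation}\label{eq:laplace}
2\leq\Delta (s^2)\leq2n(1+bs).
\end{equation}
If the curvature is at most $-a^2$ and $n\geq2$, then $\Delta s\geq a$ away from $q$.

Third, suppose the curvature is at most $-a^2$. If $s=\dist(q,p)$ and $t=\dist(q,z)$ are positive and $\gamma=\measuredangle_q(p,z)$, then
\begin{equation}\label{eq:cosines}
\cosh(a\dist(p,z))\geq\cosh(as)\cosh(at)-\sinh(as)\sinh(at)\cos\gamma.
\end{equation}
The right side equals $\sin^2\frac\gamma2\cosh(as+at)+\cos^2\frac\gamma2\cosh(as-at)$. Hence
\begin{equation}\label{eq:exp}
e^{a\dist(p,z)}\geq\tfrac12\sin^2\tfrac\gamma2\;e^{a(s+t)}.
\end{equation}
Setting $\Lambda(\theta)=a^{-1}\log(2/\sin^2\frac\theta2)$ for $0<\theta\leq\pi$, we obtain
\begin{equation}\label{eq:angle}
\dist(p,z)\geq\dist(p,q)+\dist(q,z)-\Lambda(\theta)\quad\text{if }\measuredangle_q(p,z)\geq\theta.
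\end{equation}

Now let $X,Y$ be Hadamard manifolds, with the curvature of $X$ at least $-b^2$. By Hamilton's theorem \cite{H}, if $\Omega\subset X$ is a ball, then every smooth map $\partial\Omega\to Y$ has a harmonic extension that is smooth on $\overline\Omega$. We also need Cheng's gradient estimate \cite{C} (see also \cite[Lemma 3.4]{BH2}). Outside the limiting argument below, we use it only for Euclidean $Y$.

\begin{lemma}[Cheng]\label{lm:cheng}
If $u:B_\rho(x)\to Y$ is harmonic and its image lies in a ball of radius $s$, then $|\nabla u(x)|\leq c_n(b+\rho^{-1})s$, where $c_n$ depends only on $n$.
\end{lemma}

By a \emph{Dirichlet solution} for $f:X\to Y$ we mean a continuous map $h:\overline\Omega\to Y$, where $\Omega\subset X$ is a ball, such that $h$ is harmonic in $\Omega$ and $\dist(h,f)\leq1$ on $\partial\Omega$. The following argument is standard; compare \cite[\S3.3]{BH2}.

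\begin{proposition}\label{prop:limit}
Let $f:X\to Y$ be continuous. If all Dirichlet solutions $h$ for $f$ satisfy $\dist(h,f)\leq M$, then so does some harmonic map $h:X\to Y$.
\end{proposition}
\begin{proof}
Fix $o\in X$. Approximating $f$ on $\partial B_j(o)$ by a smooth map and applying Hamilton's theorem gives a Dirichlet solution $h_j$ on $B_j(o)$ for each $j\geq1$. The maps $h_j$ are locally uniformly bounded, and by Lemma \ref{lm:cheng} so are their derivatives. In global coordinates on $Y$, the harmonic map equation then bounds $\Delta h_j$ locally. Interior $L^p$ and Schauder estimates \cite{GT} give local $C^{1,\alpha}$ and then $C^{2,\alpha}$ bounds. A subsequence therefore converges in $C^2_{\mathrm{loc}}$, and its limit is the required map.
\end{proof}

\section{Averaged maximum principle}\label{sec:amp}
In this section we prove Theorem \ref{thm:amp}. Write $B=B_R(o)$ and
\[w=R^2-\dist(o,\cdot)^2.\]
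We have $\Delta w\leq-2$ by \eqref{eq:laplace}, and $|\nabla w|^2=4(R^2-w)$. Thus on $B$,
\begin{equation}\label{eq:barrier}
\Delta\sqrt w=\frac{\Delta w}{2w^{1/2}}-\frac{|\nabla w|^2}{4w^{3/2}}\leq-\frac{R^2}{w^{3/2}}\leq-\frac Rw.
\end{equation}
We pair this barrier with an elementary linear estimate, proved in \S\ref{subsec:linear}.

\begin{lemma}\label{lm:linear}
There is $A=A(n,b,R)>0$ such that every $L$-Lipschitz map $g$ from $\overline B$ to a Euclidean space satisfies $|\nabla Pg|^2\leq AL^2/w$ on $B$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:amp}]
Let $U=B\cap\Omega$, and for $x\in\overline U$ set
\[W(x)=\int_{\partial B}\dist(h(x),f(y))^2\,d\sigma_x^B(y).\]
This function is continuous, since the integrand is jointly continuous and $\sigma_x^B$ is weakly continuous in $x\in\overline B$. At a point of $\partial U\cap\partial B$ we have $W=\dist(h,f)^2\leq D^2$. Any other point of $\partial U$ lies in $B\cap\partial\Omega$, and there $W\leq(1+2RL)^2$. Since $0\leq\sqrt w\leq R$, the theorem follows with $K=(1+2R)^2+3A$ once we show that
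\[W-\frac{3AL^2}{R}\sqrt w\]
attains its maximum on $\partial U$.

Suppose instead that the maximum is attained at $z\in U$. Take normal coordinates at $p=h(z)$, that is, set
\[v=\log_p\circ\,h,\qquad g=\log_p\circ\,f.\]
Then $g$ is $L$-Lipschitz. The Christoffel symbols vanish at $p$, so the harmonic map equation at $z$ reads $\Delta v(z)=0$. As $\log_p$ is $1$-Lipschitz and preserves distances to $p$, we have
\[W(x)\geq V(x):=\int_{\partial B}|v(x)-g(y)|^2\,d\sigma_x^B(y),\]
with equality at $x=z$. Expanding the square gives
\[V=|v|^2-2\langle v,Pg\rangle+P(|g|^2).\]
In particular $V$ is smooth in $U$. Since $Pg$ and $P(|g|^2)$ are harmonic, at the point $z$ we find
\begin{equation}\label{eq:square}
\Delta V=2|\nabla v|^2-4\langle\nabla v,\nabla Pg\rangle\geq-2|\nabla Pg|^2\geq-\frac{2AL^2}{w}.
\end{equation}
The function $V-3AL^2\sqrt w/R$ also has a maximum at $z$. However, by \eqref{eq:barrier} and \eqref{eq:square} its Laplacian at $z$ is at least $AL^2/w(z)>0$. This is a contradiction.
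\end{proof}

Replacing $W$ by a smooth function that touches it from below is Calabi's familiar device \cite{Ca}.

\subsection{Proof of Lemma \ref{lm:linear}}\label{subsec:linear}
Fix $x\in B$, and put $\rho=R-\dist(o,x)$ and $k=n(1+2bR)$. Then
\[|Pg-g(x)|^2\leq L^2\left(\dist(x,\cdot)^2+kw\right)\quad\text{on }B.\]
Indeed, this holds on $\partial B$, the left side is subharmonic, and the right side is superharmonic by \eqref{eq:laplace}. On $B_\rho(x)$ we have $\dist(x,\cdot)^2\leq R\rho$ and $w\leq4R\rho$. Lemma \ref{lm:cheng} therefore gives
\[|\nabla Pg(x)|^2\leq c_n^2\,\frac{(1+bR)^2}{\rho^2}\,L^2(1+4k)R\rho.\]
Since $1/\rho\leq2R/w(x)$, the lemma follows.\qed

\section{Weakly non-collapsing maps}\label{sec:weak}
Let $f:X\to Y$ be as in Theorem \ref{thm:weak}, and choose $L\geq1$ so that $f$ is $L$-Lipschitz. The non-collapsing assumption enters only through the next lemma. Its conclusion is a harmonic measure version of the stability condition of \cite{RS}, and the use of \eqref{eq:angle} in its proof follows \cite[\S4]{BH2} and \cite[\S4]{T2}.

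\begin{lemma}\label{lm:stable}
There is $R>0$ such that for all $x\in X$ and $p\in Y$,
\[\int_{\partial B_R(x)}\dist(p,f(y))\,d\sigma_{x,R}(y)\geq\dist(p,f(x))+1.\]
\end{lemma}
\begin{proof}
Take $c,R_0$ from condition (1). Take $\theta\leq\pi$ and $R_1$ from condition (2), applied with $\varepsilon=c/(4L)$, and let $R>\max(R_0,R_1)$. Let $\xi$ be the endpoint of a ray from $f(x)$ that contains $p$. Put $\rho(y)=\dist(f(x),f(y))$ and
\[E=\{y\in\partial B_R(x):\rho(y)>\omega(R),\ \measuredangle_{f(x)}(\xi,f(y))<\theta\},\]
so that $\sigma_{x,R}(E)<c/(4L)$. For every $y\in\partial B_R(x)$ we have
\[\dist(p,f(y))-\dist(p,f(x))\geq\rho(y)-2LR\,\mathbf 1_E(y)-2\omega(R)-\Lambda(\theta).\]
This is clear if $p=f(x)$. If $y\in E$ or $\rho(y)\leq\omega(R)$, it holds because the left side is at least $-\rho(y)$ and $\rho(y)\leq LR$. In the remaining case it follows from \eqref{eq:angle}.

The integral of the right side is at least $cR/2-2\omega(R)-\Lambda(\theta)$. This bound does not depend on $x$ or $p$, and it exceeds $1$ for large $R$.
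\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}
Fix $R$ as in Lemma \ref{lm:stable}, and let $K=K(n,b,R)$ be given by Theorem \ref{thm:amp}. Let $h:\overline\Omega\to Y$ be a Dirichlet solution for $f$, and let $\dist(h,f)$ attain its maximum $D$ at $x$. If $D>1$, then $x\in\Omega$. Lemma \ref{lm:stable} with $p=h(x)$, the Cauchy--Schwarz inequality and Theorem \ref{thm:amp} then give
\[(D+1)^2\leq\int_{\partial B_R(x)}\dist(h(x),f(y))^2\,d\sigma_{x,R}(y)\leq D^2+KL^2.\]
So $D\leq KL^2$ in all cases, and Proposition \ref{prop:limit} applies. This proves Theorem \ref{thm:weak}, and with it Theorem \ref{thm:main}.\qed

\section{Nearest-point projections to admissible convex sets}\label{sec:convex}
We now prove Theorem \ref{thm:convex}. Let $X$ be pinched, let $r:X\to C$ be the projection, and put $t=\dist(\cdot,C)$. Recall from \cite[Proposition II.2.4]{BrH} that $r$ is $1$-Lipschitz, and that $\measuredangle_{r(x)}(x,z)\geq\pi/2$ for $x\notin C$ and $z\in C\setminus\{r(x)\}$. In this section $\lesssim$ denotes an inequality up to a factor depending only on $n,a,b$.

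Following \cite{T1,T2}, we use a bounded weight to move the maximum of $\dist(h,r)$ close to $C$. Here the explicit weight $-e^{-at/2}$ suffices, and $r$ need not be smoothed.

\begin{lemma}\label{lm:far}
There is $T=T(n,a,b)$ with the following property. Let $h:\overline\Omega\to X$ be a Dirichlet solution for $r$, put $\delta=\dist(h,r)$, and let $x$ maximize $\delta-e^{-at/2}$ on $\overline\Omega$. If $\delta(x)>3$, then $t(x)\leq T$.
\end{lemma}

\begin{lemma}\label{lm:near}
For every $T>0$ there is $R>T$ such that, whenever $t(x)\leq T$ and $p\in X$, the ball $B=B_R(r(x))$ satisfies
\[\int_{\partial B}\dist(p,r(y))\,d\sigma^B_x(y)\geq\dist(p,r(x))+2.\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:convex}}
Take $T$ and then $R$ from these lemmas. Let $h,\delta,x$ be as in Lemma \ref{lm:far}, and put $D=\max\delta$. Then $\delta(x)\geq D-1$. If $D>4$, it follows that $x\in\Omega$ and $t(x)\leq T$. Lemma \ref{lm:near} with $p=h(x)$, the Cauchy--Schwarz inequality and Theorem \ref{thm:amp} give
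\[(D+1)^2\leq(\delta(x)+2)^2\leq D^2+K.\]
Hence $D\leq\max(4,K)$, and Proposition \ref{prop:limit} finishes the proof.\qed

\subsection{Proof of Lemma \ref{lm:far}}
Put $\tau=t(x)$, $q=r(x)$ and $s=\dist(q,\cdot)$. We may assume $\tau\geq2$. We first verify the well-known contraction estimate
\begin{equation}\label{eq:contract}
\eta(y):=\dist(q,r(y))\lesssim e^{-a\tau}\quad\text{when }\dist(x,y)\leq1.
\end{equation}
Suppose $\eta=\eta(y)>0$, and let $\beta=\measuredangle_q(x,y)$. By \eqref{eq:exp}, $\beta\lesssim e^{-a\tau}$. The angle $\measuredangle_q(y,r(y))$ is at least $\pi/2-\beta$, so its cosine is at most $\beta$. Since $s(y)\geq\dist(y,r(y))$, inequality \eqref{eq:cosines} gives
\[\cosh(as(y))\geq\cosh(as(y))\left(\cosh(a\eta)-\beta\sinh(a\eta)\right).\]
This says that $\tanh(a\eta/2)\leq\beta$. As $\eta\leq1$, we obtain \eqref{eq:contract}.

Since $\Delta s\geq a$, on $B_1(x)$ we have
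\[\Delta(-e^{-as/2})=\tfrac a2e^{-as/2}\left(\Delta s-\tfrac a2\right)\geq\tfrac{a^2}4e^{-a(\tau+1)/2}.\]
The function $\dist(q,h(\cdot))$ is subharmonic, being a convex function composed with a harmonic map. Together with \eqref{eq:laplace}, this shows that
\[u=\dist(q,h(\cdot))-e^{-as/2}-\varepsilon\dist(x,\cdot)^2,\qquad\varepsilon=\frac{a^2e^{-a(\tau+1)/2}}{8n(1+b)},\]
is subharmonic on $U=B_1(x)\cap\Omega$. Since $\delta(x)>3$, we have $x\in U$, and some $y\in\partial U$ satisfies
\[u(y)\geq u(x)=\delta(x)-e^{-a\tau/2}>2.\]
On $\partial U\cap\partial\Omega$ we have $u\leq\delta+\eta\leq2$, so necessarily $\dist(x,y)=1$. Now use the bounds $\dist(q,h(y))\leq\delta(y)+\eta(y)$ and $s(y)\leq t(y)+\eta(y)$, followed by the choice of $x$:
\[u(y)\leq\delta(y)-e^{-at(y)/2}+(1+\tfrac a2)\eta(y)-\varepsilon\leq u(x)+(1+\tfrac a2)\eta(y)-\varepsilon.\]
Therefore $e^{-a\tau/2}\lesssim\varepsilon\lesssim\eta(y)\lesssim e^{-a\tau}$, which bounds $\tau$.\qed

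\subsection{Proof of Lemma \ref{lm:near}}
Put $q=r(x)$ and $\sigma=\sigma_x^B$, where $B=B_R(q)$ and $R>\max(T+1,R_0)$, with $R_0$ as in Definition \ref{dfn:admissible}. We use two known facts about harmonic measure. The Harnack inequality of Cheng--Yau \cite{CY} gives $H=H(n,b,T)$ such that
\[H^{-1}\sigma_{q,R}\leq\sigma\leq H\sigma_{q,R}.\]
By Benoist--Hulin \cite[Theorem 1.1]{BHm}, there are $M,N>0$, depending only on $n,a,b$, such that for all $\xi\in\partial_\infty X$ and $0<\alpha\leq\pi/2$,
\[M^{-1}\alpha^N\leq\sigma_{q,R}(\Cone(q\xi,\alpha))\leq M\alpha^{1/N}.\]
Since $C$ is admissible, we can therefore choose $\mu>0$ and then $\alpha>0$, independently of $x$ and $R$, so that
\[\sigma(C)\geq\mu\qquad\text{and}\qquad\sigma(\Cone(q\xi,\alpha))\leq\mu/4\quad\text{for all }\xi.\]

Let $\xi$ be the endpoint of a ray from $q$ that contains $p$. For $y\in\partial B$, the difference $\dist(p,y)-\dist(p,q)$ is at least $-R$. Outside $\Cone(q\xi,\alpha)$ it is at least $R-\Lambda(\alpha)$, by \eqref{eq:angle} (or trivially, if $p=q$). Hence
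\[\int_{\partial B}\dist(p,y)\,d\sigma(y)\geq\dist(p,q)+R-\Lambda(\alpha)-\frac{\mu R}2.\]
On the other hand, $t\leq R$ on $\partial B$ and $t=0$ on $C$, so $\int t\,d\sigma\leq(1-\mu)R$. Since $\dist(p,r(y))\geq\dist(p,y)-t(y)$, we conclude that
\[\int_{\partial B}\dist(p,r(y))\,d\sigma(y)\geq\dist(p,q)+\frac{\mu R}2-\Lambda(\alpha).\]
It remains to take $R$ so large that $\mu R/2\geq\Lambda(\alpha)+2$.\qed

\end{document}
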